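# Forward Algorithms of Any Order for the Imaginary Time Gross-Pitaevskii Equation in a Rotating Anisotropic Trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that forward factorizations with real potentials can reach any order, with a number of factors that does not depend on the order. One time step consists of four exact density matrices of the rotating trap, all at positive times, separated by three positive functions. Without rotation, two functions suffice and one does not. The fourth-order barrier is avoided by letting these functions oscillate on a scale slightly below the diffusion length. For linear problems the error is bounded in operator norm. For the Gross-Pitaevskii equation we prove convergence of any prescribed order, uniformly in time when the evolution tends to a nondegenerate minimizer.

## I. Introduction

The ground state of a rotating Bose-Einstein condensate is commonly found by evolving the Gross-Pitaevskii (GP) equation in imaginary time [1,2]. Split-operator methods suit this task, but the diffusion kernel admits only *forward*, or positive, time steps. Sheng [3] and Suzuki [4] showed that a forward product of exponentials of $T$ and $V$ is at most second order. Adding the commutator $[V,[T,V]]$, which is again a potential, raises the order to four [5,6]. Chin and Krotscheck [2] combined this device with the exact density matrix of the rotating anisotropic trap. They obtained GP algorithms whose fourth-order convergence they demonstrated numerically.

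To our knowledge, no published forward product with real potentials exceeds order four for general $V$. Chin [7] and Auzinger, Hofstätter and Koch [8] proved that $[V,[T,V]]$ cannot give more. Beauchard, Busnot Laurent and Marbach [9] proved that order $2n$ is attained, and not exceeded, when $n-1$ particular commutators are added. For $n\ge3$ these include differential operators with variable coefficients, which the fast Fourier transform (FFT) does not diagonalize. The sixth-order forward schemes of Bronasco and Thalhammer [10] contain such commutators and leave their evaluation open. The recent forward GP schemes of Ref. [11] are fourth order.

Higher orders have been reached by giving up part of this structure. Extrapolation to order $N$ combines $O(N^2)$ steps with weights of both signs [12,13]. Other schemes use complex coefficients [9,14]. The short-time approximations of Refs. [15,16] are positive, but they are not single products of diagonal factors.

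In this work, we construct for every $N$ a product

$$S=e^{-aT}\,M\,e^{-\sigma^2T}\,M_2\,e^{-\sigma^2T}\,M_1\,e^{-aT},\qquad 2a+2\sigma^2=h, \tag{1.1}$$

which reproduces one time step $h$ with error $O(h^{N+1})$. Here $T$ is the whole rotating trap Hamiltonian, and $M,M_1,M_2$ are functions with values in $[\frac12,\frac32]$. Each is therefore the exponential of a real potential. The construction rests on three observations:

1. Two oscillating multipliers separated by a short diffusion step act on slowly varying functions as a differential operator, whose coefficients can be chosen freely and with either sign.
2. The outer diffusion steps suppress the oscillating by-products to all orders.
3. Rotation makes the velocity components noncommuting, so that real multipliers also generate imaginary coefficients.

Storing signed information in a positive grating and filtering out the unwanted diffraction orders is the principle of off-axis holography [17]. Products of diagonal and circulant matrices have also been studied [18], with complex factors whose number grows with the matrix size. The barriers of Refs. [3,4,7–9] do not apply to (1.1), because they assume that each exponent is built from fixed multiples of commutators and powers of $h$.

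Section II illustrates the mechanism in one dimension. Section III expands the density matrix in differential operators, and Section IV implements these operators by gratings. Section V assembles the forward algorithms, and Section VI applies them to the GP equation. Section VII summarizes the results and their limitations.

## II. Gratings in one dimension

Consider free diffusion over a time $\sigma^2$. Conjugation by a plane wave gives

$$e^{-ikx/\sigma}\,e^{\sigma^2\partial^2/2}\,e^{ikx/\sigma}=e^{-k^2/2}\,e^{ik\sigma\partial+\sigma^2\partial^2/2}. \tag{2.1}$$

For any function $b(x)$ it follows that

$$\Big(1+b\cos\frac x\sigma\Big)e^{\sigma^2\partial^2/2}\Big(1+\frac12\cos\frac x\sigma\Big)=\Big(1+\frac{b}{4\sqrt e}\cos(\sigma\partial)\Big)e^{\sigma^2\partial^2/2}+\cdots, \tag{2.2}$$

where each omitted term carries a factor $e^{\pm ix/\sigma}$ or $e^{\pm2ix/\sigma}$. If $\sigma\ll\sqrt h$, the omitted terms are strongly damped when (2.2) is placed between two diffusion steps of length comparable to $h$.

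What survives contains $b(x)\sigma^2\partial^2$, with a coefficient of either sign. The term missing from sixth-order forward schemes, $h^5[V,[T,[T,[T,V]]]]$, is a second-order differential operator. It therefore calls for an amplitude $b$ of size $h^5/\sigma^2$, which is small enough to keep the multiplier positive. We now make this argument precise and extend it to all orders.

## III. Expanding the density matrix in a rotating trap

On $\mathbb R^d$, with rotation in the $(x_1,x_2)$ plane, let

$$D_1=\partial_1+i\Omega x_2,\qquad D_2=\partial_2-i\Omega x_1,\qquad D_j=\partial_j\quad(j>2),$$

$$T=-\tfrac12\sum_jD_j^2+U(x),\qquad P(t)=e^{-tT}, \tag{3.1}$$

where $U$ is a positive definite quadratic form. The only nonzero commutator among the $D_j$ is $[D_1,D_2]=-2i\Omega$. The trap of Ref. [2] is the case $d=2$ with

$$U=\tfrac12(1+\delta-\Omega^2)x_1^2+\tfrac12(1-\delta-\Omega^2)x_2^2,\qquad \Omega^2<1-|\delta|.$$

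There $P(t)$ is evaluated exactly with three two-dimensional FFTs.

We write $\|\cdot\|$ for the $L^2$ norm and the operator norm, and $\|f\|_s=\|T^{s/2}f\|$ for the norm of the space $\Sigma^s$. The symbol of $T$ is positive definite. Hence for $s\ge0$ this norm is equivalent to $\|f\|_{H^s}+\||x|^sf\|$ [19].

A *word* is a product of factors $x_j$ and $D_j$. Let $\mathcal W_r$ consist of finite sums of words of length at most $r$, each multiplied by a **real** function that is bounded together with all its derivatives. Let $\mathcal W_r^{\mathbb C}$ be its complex span. Then $\mathcal W_r\mathcal W_s\subset\mathcal W_{r+s}$ and $T\in\mathcal W_2$.

An operator $Y\in\mathcal W_r^{\mathbb C}$ and its adjoint map $\Sigma^{s+r}$ to $\Sigma^s$ for integers $s\ge0$. The spectral theorem then gives, for $0<t\le1$,

$$\|YP(t)f\|_s\le Ct^{-(r+s)/2}\|f\|,\qquad \|P(t)Y\|\le Ct^{-r/2}. \tag{3.2}$$

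For a function $b$, we have $[T,b]=-\nabla b\cdot D-\frac12\Delta b$. The commutators $[T,x_j]$ and $[T,D_j]$ are linear in $x$ and $D$. Therefore

$$[T,\mathcal W_r^{\mathbb C}]\subset\mathcal W_{r+1}^{\mathbb C}. \tag{3.3}$$

If $\Omega=0$, the same inclusion holds for the real spaces. If $\Omega\ne0$, the identity $i=[D_2,D_1]/2\Omega$ shows that

$$\mathcal W_r^{\mathbb C}\subset\mathcal W_{r+2}. \tag{3.4}$$

Let $V(t,x)$ be real and bounded together with all its derivatives for $0\le t\le1$. Let $\mathcal U(t)$ solve $\mathcal U'=-(T+V(t))\,\mathcal U$ with $\mathcal U(0)=1$. Put $V_j=\partial_t^jV(0,\cdot)/j!$ and $\mathrm{ad}_TY=[T,Y]$. Define $Q_0=1$ and

$$(n+1)Q_{n+1}=-\tfrac12[T,Q_n]-\sum_{i+j+m=n}\frac{\mathrm{ad}_T^iV_j}{2^i\,i!}\,Q_m. \tag{3.5}$$

For a static potential, the first terms are

$$Q_1=-V,\qquad Q_2=\tfrac12V^2,\qquad Q_3=-\tfrac16V^3-\tfrac1{12}[V,[T,V]]-\tfrac1{24}[T,[T,V]].$$

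**Lemma 1.** *We have $Q_n\in\mathcal W_{r_n}$, where $r_1=0$ and $r_n=n+1$ for $n\ge2$. Moreover, for $h\le1$,*

$$\Big\|\,\mathcal U(h)-P(\tfrac h2)\Big(\sum_{n=0}^{2N}h^nQ_n\Big)P(\tfrac h2)\Big\|\le Ch^{N+1}. \tag{3.6}$$

*Proof.* Induction with (3.3) gives $Q_n\in\mathcal W^{\mathbb C}_{n-1}$ for $n\ge1$. The first assertion follows from $Q_1=-V_0$ and (3.4), or from the reality of the recursion when $\Omega=0$.

Set $Y(t)=\sum_{n\le2N}t^nQ_n$ and $\tilde{\mathcal U}=P(\frac t2)YP(\frac t2)$. By (3.2), $\tilde{\mathcal U}\to1$ strongly as $t\to0$. Its defect is

$$\tilde{\mathcal U}'+(T+V)\tilde{\mathcal U}=P(\tfrac t2)\big(Y'+\tfrac12[T,Y]\big)P(\tfrac t2)+V(t)P(\tfrac t2)YP(\tfrac t2). \tag{3.7}$$

Replace $V(t)$ by $\sum_{j<2N}t^jV_j$, which causes an error $O(t^{2N})$. Taylor expansion of $\theta\mapsto P(\theta)V_jP(\frac t2-\theta)$ about $\theta=t/2$, evaluated at $\theta=0$, gives

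$$V_jP(\tfrac t2)=P(\tfrac t2)\sum_{i<2N}\frac{t^i\,\mathrm{ad}_T^iV_j}{2^i\,i!}+R,\qquad \|Rf\|\le Ct^{2N}\|f\|_{2N}.$$

By (3.2), $\|RYP(\frac t2)\|\le Ct^N$.

What remains of (3.7) is a polynomial in $t$ between two factors $P(\frac t2)$. Its coefficients of degree below $2N$ vanish by (3.5). The coefficient of $t^n$ for $n\ge2N$ lies in $\mathcal W_n^{\mathbb C}$ and contributes $O(t^{n/2})$. The defect is thus $O(t^N)$, and Duhamel's formula gives (3.6). ∎

## IV. Implementing differential operators by gratings

Let $D^{(\alpha)}$ denote the average of all orderings of the monomial $D^\alpha$, so that

$$\frac{(k\cdot D)^n}{n!}=\sum_{|\alpha|=n}\frac{k^\alpha D^{(\alpha)}}{\alpha!}. \tag{4.1}$$

Each short diffusion step will supply one such factor. Two are enough, for the following reason.

**Lemma 2.** *Every $Y\in\mathcal W_r$ is a finite sum of terms $f(x)D^{(\alpha)}D^{(\gamma)}$, where $f$ is a real function in $\mathcal W_{r-|\alpha|-|\gamma|}$. If $\Omega=0$, one factor $D^{(\gamma)}$ suffices.*

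*Proof.* Move all $x_j$ to the left, using the real relations $[D_j,x_l]=\delta_{jl}$. In a word of length $n$ in the $D_j$, interchanging two neighbours changes the word by $0$ or by $\pm2i\Omega$ times a word of length $n-2$. By induction, the word is a real combination of terms $(i\Omega)^jD^{(\alpha)}$ with $|\alpha|+2j=n$.

Terms with even $j$ already have the required form. For odd $j$, commute $D_1$ with (4.1) to obtain

$$-2i\Omega(\alpha_2+1)D^{(\alpha)}=D_1D^{(\alpha+e_2)}-D^{(\alpha+e_2)}D_1,$$

where $e_2$ is the second unit multi-index. The right side has length $|\alpha|+2\le n$. ∎

Fix $0<\eta<\frac16$ and an integer $J\ge1$. Put

$$\sigma=h^{1/2+\eta},\qquad \varepsilon=\sigma/\sqrt h=h^\eta,\qquad a=\tfrac h2-\sigma^2. \tag{4.2}$$

We assume $\varepsilon\le\frac12$, so that $a\ge h/4$.

Let $\Lambda=\{-J,\dots,J\}^d$ and $L=2J+1$. Define the gratings

$$m(\theta)=\sum_{k\in\Lambda}m_ke^{ik\cdot\theta},\qquad M_1=m(x/\sigma),\qquad M_2=m(Lx/\sigma), \tag{4.3}$$

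with $m_0=1$ and $m_k=1/(2|\Lambda|)$ for $k\neq0$. They are real, lie in $[\frac12,\frac32]$, and do not depend on $V$.

For $k,\ell\in\Lambda$, write $k'=k+L\ell$. The vector $k'$ determines both $k$ and $\ell$. As in (2.1),

$$e^{-ik\cdot x/\sigma}P(\sigma^2)e^{ik\cdot x/\sigma}=e^{-|k|^2/2}e^{-A_k},\qquad A_k=\sigma^2T-i\sigma k\cdot D,$$

where $A_k$ is self-adjoint and $A_k\ge-|k|^2/2$. Hence

$$G\equiv P(\sigma^2)M_2P(\sigma^2)M_1=\sum_{k,\ell}m_km_\ell\,e^{-(|k|^2+|k'|^2)/2}\,e^{ik'\cdot x/\sigma}\,e^{-A_{k'}}e^{-A_k}. \tag{4.4}$$

A polynomial of degree at most $J$ in $(k',k)$ is determined by its values at $(k,\ell)\in\Lambda^2$. For $|\alpha|+|\gamma|\le J$, there are therefore real finite-difference weights $w_{\alpha\gamma}$ with

$$\sum_{k,\ell}w_{\alpha\gamma}(k,\ell)\,k'^{\alpha'}k^{\gamma'}=\alpha!\,\gamma!\,\delta_{\alpha\alpha'}\delta_{\gamma\gamma'}\qquad(|\alpha'|+|\gamma'|\le J). \tag{4.5}$$

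After symmetrization, they satisfy $w_{\alpha\gamma}(-k,-\ell)=(-1)^{|\alpha|+|\gamma|}w_{\alpha\gamma}(k,\ell)$. This parity makes the following trigonometric polynomials real:

$$q_{\alpha\gamma}(\theta)=(-i)^{|\alpha|+|\gamma|}\sum_{k,\ell}\frac{w_{\alpha\gamma}(k,\ell)}{m_km_\ell}\,e^{(|k|^2+|k'|^2)/2}\,e^{-ik'\cdot\theta}. \tag{4.6}$$

Call an $h$-dependent operator $R$ *negligible* if $\|P(a)RP(a)\|\le C\varepsilon^{J+1}$. We write $R\simeq R'$ when $R-R'$ is negligible. Three kinds of terms have this property.

*(i) Terms of high degree.* For $Y\in\mathcal W_r^{\mathbb C}$, (3.2) gives $\|\sigma^rYP(a)\|\le C\varepsilon^r$. Thus $\sigma^rY$ is negligible when $r>J$.

*(ii) Oscillating terms.* Let $\chi_n=e^{in\cdot x/\sigma}$ with $n\in\mathbb Z^d$ and $n_j\ne0$. Since $[D_j,\chi_n]=in_j\chi_n/\sigma$,

$$\chi_n=(\sigma/in_j)^{J+1}\,\mathrm{ad}_{D_j}^{J+1}\chi_n.$$

The right side is a combination of terms $\sigma^{J+1}D_j^{\,l}\chi_nD_j^{J+1-l}$. By (3.2), $\chi_n\sigma^rY$ is negligible for every $r\ge0$ and $Y\in\mathcal W_r^{\mathbb C}$.

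*(iii) Taylor remainders.* Let $\Theta_k=\sum_{j\le J}(-A_k)^j/j!$. The spectral theorem gives $e^{-A_k}-\Theta_k=B_kA_k^{J+1}$, with $B_k$ bounded uniformly in $h$. Consequently

$$e^{-A_{k'}}e^{-A_k}-\Theta_{k'}\Theta_k=e^{-A_{k'}}B_kA_k^{J+1}+B_{k'}A_{k'}^{J+1}\Theta_k.$$

Each term is a bounded operator times a sum of terms of kind (i), and so is negligible. It remains negligible when multiplied on the left by $\sigma^sf\chi_n$, with $f$ a function in $\mathcal W_s$ and any $n$, because $\|P(a)\sigma^sf\|\le C$.

In (4.4), only the term $k=\ell=0$ does not oscillate. By (ii) and (iii),

$$G\simeq P(2\sigma^2). \tag{4.7}$$

**Lemma 3.** *For each $Y\in\mathcal W_r$ there is a real function $u_{r,Y}(x;\sigma)$ such that*

$$u_{r,Y}\,G\simeq\sigma^rY,\qquad |u_{r,Y}|\le C(1+\sigma|x|)^J. \tag{4.8}$$

*Proof.* We use downward induction on $r$. For $r>J$, take $u_{r,Y}=0$. For $r\le J$, Lemma 2 reduces the problem to $Y=fD^{(\alpha)}D^{(\gamma)}$, with $f\in\mathcal W_s$ and $s=r-|\alpha|-|\gamma|$.

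Multiply (4.4) by $\sigma^sf\,q_{\alpha\gamma}(x/\sigma)$. A term fails to oscillate only if the wave vectors $k'$ in (4.4) and (4.6) agree, and then the pairs $(k,\ell)$ agree. By (ii) and (iii),

$$\sigma^sf\,q_{\alpha\gamma}(x/\sigma)\,G\simeq\sigma^sf\,(-i)^{|\alpha|+|\gamma|}\sum_{k,\ell}w_{\alpha\gamma}(k,\ell)\,\Theta_{k'}\Theta_k.$$

Expand $\Theta_{k'}\Theta_k$. A term with $n$ factors of $T$ has the form

$$\sigma^{j+2n}(ik')^{\alpha'}(ik)^{\gamma'}Z,\qquad j=|\alpha'|+|\gamma'|,$$

where $Z$ belongs to the *real* space $\mathcal W_{j+2n}$. Terms with $j+2n>J$ are negligible. Among the others, (4.5) retains only $\alpha'=\alpha$ and $\gamma'=\gamma$, and the powers of $i$ cancel. By (4.1), the terms with $n=0$ add up to $\sigma^rY$. Thus

$$\sigma^sf\,q_{\alpha\gamma}(x/\sigma)\,G\simeq\sigma^rY+\sum_{n\ge1}\sigma^{r+2n}Y_n,\qquad Y_n\in\mathcal W_{r+2n},$$

where the sum is finite. We set

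$$u_{r,Y}=\sigma^sf\,q_{\alpha\gamma}(x/\sigma)-\sum_{n\ge1}u_{r+2n,Y_n}. \tag{4.9}$$

The bound in (4.8) follows from $|\sigma^sf|\le C(1+\sigma|x|)^s$ and $s\le J$. ∎

When $\Omega=0$, Lemma 2 needs only one factor. We may then take $G=P(\sigma^2)M_1$ and $a=(h-\sigma^2)/2$. In (4.4)–(4.6), delete $\ell$, $\alpha$ and the factors depending on $k'$, except that $e^{\pm ik'\cdot\theta}$ becomes $e^{\pm ik\cdot\theta}$. The proof of Lemma 3 is unchanged, and (4.7) becomes $G\simeq P(\sigma^2)$.

## V. Forward algorithms of any order

Let $\nu$ be the number of short steps in $G$. Thus $\nu=2$ in general, and $\nu=1$ is allowed when $\Omega=0$. Given $N$, choose $J$ with $\eta(J+1)\ge N+1$. The algorithm has four stages.

1. Compute $Q_1,\dots,Q_{2N}$ from (3.5).
2. Using (4.9), form the real functions
$$v_n=\sum_{i,j=0}^{J}\frac{(-\nu/2)^{i+j}}{i!\,j!}\;u_{\,r_n+2i+2j,\;T^iQ_nT^j}. \tag{5.1}$$
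3. Set
$$\tilde M=1+\sum_{n=1}^{2N}h^n\sigma^{-r_n}v_n,\qquad M=\min\{\tfrac32,\max\{\tfrac12,\tilde M\}\}. \tag{5.2}$$
4. Apply $S=P(a)\,M\,G\,P(a)$.

For $\nu=2$ this is (1.1). For $\nu=1$ it is the five-factor product

$$S=P(a)\,M\,P(\sigma^2)\,M_1\,P(a). \tag{5.3}$$

**Theorem 1.** *For every $N\ge1$ and $0<\eta<\frac16$, there are $C$ and $h_0>0$ such that*

$$\|S-\mathcal U(h)\|\le Ch^{N+1}\qquad(0<h\le h_0). \tag{5.4}$$

*The constants depend on $V$ only through bounds on finitely many of its derivatives.*

*Proof.* Let $t_0=\nu\sigma^2/2$, so that $P(\frac h2)=P(a)P(t_0)$. Expand both factors $P(t_0)$ in $P(t_0)\sigma^{r_n}Q_nP(t_0)$ to degree $J$ in $t_0$. Each remainder is $(t_0T)^{J+1}$ times a bounded function of $T$. It gives $O(\varepsilon^{2J+2})$ when combined with the adjacent $P(a)$, while the other factors stay bounded by (3.2). Lemma 3 and (5.1) therefore give

$$v_nG\simeq\sigma^{r_n}P(t_0)Q_nP(t_0). \tag{5.5}$$

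The amplitudes in (5.2) are small. The first equals $h$, and for $n\ge2$,

$$h^n\sigma^{-r_n}=h^{(n-1)/2-(n+1)\eta}\le h^{1/2-3\eta}. \tag{5.6}$$

Combining (4.7), (5.5) and (5.6), we obtain

$$\tilde MG\simeq P(t_0)\Big(\sum_{n=0}^{2N}h^nQ_n\Big)P(t_0). \tag{5.7}$$

It remains to replace $\tilde M$ by $M$. By (4.8) and (5.6),

$$|\tilde M-1|\le Ch^{1/2-3\eta}(1+\sigma|x|)^J.$$

Since $\eta<\frac16$, we have $M=\tilde M$ on $\sigma|x|\le1$ for small $h$. Hence $|M-\tilde M|\le C(\sigma|x|)^{J+1}$ everywhere. By (3.2), $\|P(a)(M-\tilde M)\|\le C\varepsilon^{J+1}$. As $G$ is uniformly bounded, (5.7) also holds with $M$ in place of $\tilde M$.

Finally $\varepsilon^{J+1}\le h^{N+1}$, and Lemma 1 gives (5.4). All the estimates involve only finitely many derivatives of $V$. ∎

Because $\|\mathcal U(h)\|\le e^{Ch}$, (5.4) implies $\|S\|\le1+Ch$. Telescoping then gives a global error $O(h^N)$ on bounded time intervals, for all $L^2$ initial data. When $\Omega=0$, the kernel of $S$ is strictly positive.

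The order may also grow as the step shrinks. Choose a sequence $h_N\downarrow0$ such that the error of the $N$th algorithm is below $h^N$ for $h\le h_N$, and use that algorithm when $h_{N+1}<h\le h_N$. The resulting family converges faster than every power of $h$ and still has the form (1.1) or (5.3).

In a linear problem, the outer factors of consecutive steps merge. A step of (5.3) then uses two density matrices, the same number as the fourth-order algorithm 4A of Ref. [2]. A step of (1.1) uses three. The number of multipliers in (5.3) is the smallest possible, as we now show.

**Proposition 1.** *Let $V$ be static and not constant. For any $h$-dependent times $a,a'\ge0$ with $a+a'=h$, and any $h$-dependent bounded function $M$, the error $\|P(a)MP(a')-e^{-h(T+V)}\|$ is not $o(h^3)$.*

*Proof.* Let $\mathcal E$ be the span of the eigenfunctions of $T$. It is dense and consists of Schwartz functions. It is invariant under each $x_j$, since $x_j$ is a combination of ladder operators. Define $X=P(-a)e^{-h(T+V)}P(-a')$ as a form on $\mathcal E$.

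If the error were $o(h^3)$, every matrix element of $X-M$ on $\mathcal E$ would be $o(h^3)$. The same would hold for $[x_j,[x_l,X]]$, because $M$ commutes with $x$.

Expand $X$ through order $h^3$. The only term containing second-order differentiation is $-\frac16(a^3+a'^3)\,\mathrm{ad}_T^2V$. The double commutator removes all the other terms, so that for $\varphi,\varphi'\in\mathcal E$,

$$\langle\varphi,[x_j,[x_l,X]]\varphi'\rangle=-\tfrac13(a^3+a'^3)\langle\varphi,(\partial_j\partial_lV)\varphi'\rangle+O(h^4).$$

Since $a^3+a'^3\ge h^3/4$, the Hessian of $V$ must vanish. The bounded function $V$ is then constant, a contradiction. ∎

## VI. Solving the Gross-Pitaevskii equation

Let $d=2$ or $3$, and $g\ge0$. The normalized imaginary time GP equation [1] is

$$\partial_t\psi=-H[\psi]\psi,\qquad H[\psi]=T+g|\psi|^2-\mu[\psi], \tag{6.1}$$

with chemical potential and energy

$$\mu[\psi]=\langle\psi,(T+g|\psi|^2)\psi\rangle,\qquad E[\psi]=\langle\psi,(T+\tfrac g2|\psi|^2)\psi\rangle.$$

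We take $\psi(0)$ to be a normalized Schwartz function.

The solution and its time derivatives are bounded in every $\Sigma^s$, uniformly for $t\ge0$. To see this, note that $\Sigma^1\subset L^6$, so the nonlinear terms are locally Lipschitz from $\Sigma^1$ to $L^2$. This gives local existence in $\Sigma^1$. The norm of $P(t):\Sigma^s\to\Sigma^{s+r}$ is at most $Ct^{-r/2}e^{-ct}$, which is integrable on $(0,\infty)$ for $r<2$. Duhamel's formula therefore turns a bound in $\Sigma^1$ into one in $\Sigma^{7/4}$. For $s>\frac32$, $\Sigma^s$ is an algebra, so a bound in $\Sigma^s$ gives one in $\Sigma^{s+1}$. Conservation of the norm and decay of $E$ supply the bound in $\Sigma^1$ for all time. The time derivatives are then bounded through (6.1).

As in Ref. [2], we treat $g|\psi|^2$ as a time-dependent potential. We predict it by Taylor expansion, so no self-consistent iteration is needed. Using (6.1) to eliminate time derivatives, write

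$$\partial_t^j|\psi|^2=\rho_j[\psi].$$

Each $\rho_j$ is a phase-invariant polynomial map, built from products, derivatives, powers of $x$ and integrals.

Fix $N\ge2$, and let $K$ be the number of derivatives required in Theorem 1. Choose an integer $s\ge2$ such that $\rho_0,\dots,\rho_{N-1}$ are Lipschitz from bounded subsets of $\Sigma^s$ to functions with $K$ bounded derivatives.

Let $\chi$ be a smooth real cutoff of compact support, equal to one near the origin. With $p=-i\nabla$, define the filter

$$F=\chi(x/\lambda)\chi(p/\lambda),\qquad\lambda=h^{-1/(2s)}.$$

For integers $r,m\ge0$, both $F$ and its adjoint satisfy

$$\|Ff\|_r\le C\lambda^r\|f\|,\qquad\|Ff-f\|_r\le C\lambda^{-m}\|f\|_{r+m}. \tag{6.2}$$

Starting from $\phi_0=\psi(0)$, the algorithm is

$$V[\phi](t)=g\sum_{j<N}\frac{t^j}{j!}\rho_j[F\phi],\qquad \phi_{n+1}=\frac{S\phi_n}{\|S\phi_n\|}, \tag{6.3}$$

where $S$ is built from $V[\phi_n]$. The filter enters only through the potential. All factors of $S$ are injective, so the normalization is always possible. For $\Omega=0$, the algorithm preserves positivity.

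Let $\mathrm{dist}$ denote the $L^2$ distance minimized over a constant phase. A normalized stationary state $\psi_*$ is a *nondegenerate minimizer* if the second variation

$$\mathcal H_\psi(z)=\langle z,H[\psi]z\rangle+2g\|\mathrm{Re}(\bar\psi z)\|^2$$

satisfies $\mathcal H_{\psi_*}(z)\ge\kappa\|z\|^2$ for some $\kappa>0$ and all $z\in\Sigma^1$ with $\langle\psi_*,z\rangle=0$. For $\Omega=0$ the ground state always qualifies, since it is the simple lowest eigenfunction of $H[\psi_*]$.

**Theorem 2.** *Let $N\ge2$.*

*(a) For every $\tau>0$ and all sufficiently small $h$,*
$$\mathrm{dist}(\phi_n,\psi(nh))\le Ch^N\qquad(nh\le\tau).$$

*(b) Suppose that $\mathrm{dist}(\psi(t),\psi_*)\to0$ for a nondegenerate minimizer $\psi_*$. Then, for sufficiently small $h$, this bound holds for all $n$ with one constant. For all sufficiently large $n$,*

$$\mathrm{dist}(\phi_n,\psi_*)+|\mu[\phi_n]-\mu[\psi_*]|\le Ch^N,\qquad|E[\phi_n]-E[\psi_*]|\le Ch^{2N-2}. \tag{6.4}$$

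*Proof.* Consider one step, and measure $t\in[0,h]$ from its beginning. Choose the phase of $\phi_n$ so that $\langle\psi(0),\phi_n\rangle\ge0$. Let $z_0$ be the component of $\phi_n$ orthogonal to $\psi(0)$, and put $\zeta_n=\|z_0\|$. The distance to be estimated lies between $\zeta_n$ and $\sqrt2\,\zeta_n$. Assume inductively that $\zeta_n\le h$.

We first estimate the error in the potential. Write

$$\xi=\phi_n-\psi(0)=z_0+O(\zeta_n^2)\psi(0).$$

By (6.2),

$$\|F\xi\|_s\le Ch^{-1/2}\zeta_n\le Ch^{1/2},\qquad\|F\psi(0)-\psi(0)\|_s\le Ch^N.$$

Thus $F\phi_n$ is bounded in $\Sigma^s$, and Theorem 1 applies with uniform constants. The difference $W(t)=V[\phi_n](t)-g|\psi(t)|^2$ is

$$W=2g\,\mathrm{Re}\big(\bar\psi(0)F\xi\big)+g|F\xi|^2+O(h^{1/2}\zeta_n+h^N),$$

with the remainder measured in the supremum norm. The remainder collects the terms $j\ge1$ of (6.3), the filter error and the Taylor error. Since $\|F\xi\|_\infty\le Ch^{1/2}$ and $\|F\xi\|\le C\zeta_n$, we get, with $\psi=\psi(t)$,

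$$\|W\|_\infty\le Ch^{1/2},\qquad\big\|W\psi-2g\psi\,\mathrm{Re}(\bar\psi Fz_0)\big\|\le C(h^{1/2}\zeta_n+h^N). \tag{6.5}$$

Next, let $y'=-(H+W)y$ with $y(0)=\phi_n$, where $H=H[\psi(t)]$. By Theorem 1, $\phi_{n+1}$ is the normalization of $y(h)+O(h^{N+1})$. Decompose $y=c\psi+z$ with $\langle\psi,z\rangle=0$. Using $\langle\psi,H\psi\rangle=0$, we find

$$c'=-2\langle H\psi,z\rangle-\langle\psi,Wy\rangle,\qquad z'=-Hz-Wy-c'\psi, \tag{6.6}$$

$$\tfrac12\tfrac{d}{dt}\|z\|^2=-\langle z,Hz\rangle-\mathrm{Re}\langle z,Wy\rangle. \tag{6.7}$$

Here $H\ge-C$ and $|c|\le C$, and (6.5) gives $\|Wy\|\le C(\zeta_n+h^N+\|z\|)$. Gronwall's inequality yields

$$\|z(t)\|\le(1+Ch)\zeta_n+Ch^{N+1}. \tag{6.8}$$

Then $|c'|\le Ch$, so both $c$ and $\|y\|$ equal $1+O(h^2)$. It follows that

$$\zeta_{n+1}\le(1+Ch^2)\|z(h)\|+Ch^{N+1}. \tag{6.9}$$

Equations (6.8) and (6.9) give $\zeta_n\le Ch^N$ for $nh\le\tau$. As $N\ge2$, the assumption $\zeta_n\le h$ is maintained for small $h$. This proves (a).

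For (b), the uniform bounds and interpolation show that $\psi\to\psi_*$ in every $\Sigma^r$, up to phase. Combining nondegeneracy with $\mathcal H_{\psi_*}(z)\ge\|z\|_1^2-C\|z\|^2$ gives coercivity in $\Sigma^1$. By continuity, after some fixed time $\tau_0$,

$$\mathcal H_\psi(z)\ge\kappa_1\|z\|_1^2\qquad\text{whenever }\langle\psi,z\rangle=0,$$

with $\kappa_1>0$. Part (a) covers the steps up to $\tau_0$. For later steps, (6.5) and (6.8) give

$$\mathrm{Re}\langle z,Wy\rangle=2g\int\mathrm{Re}(\bar\psi z)\,\mathrm{Re}(\bar\psi Fz_0)\,dx+O\big(\|z\|(h^{1/2}\zeta_n+h^N)\big).$$

Replacing $Fz_0$ by $z$ in the integral costs at most $C\|z\|_1\|Fz_0-z\|_{-1}$. We bound the last norm in two parts. By (6.2) and duality,

$$\|Fz_0-z_0\|_{-1}\le C\lambda^{-1}\zeta_n.$$

By (6.6), $z'+Tz$ is $O(\zeta_n+h^N)$ in $L^2$. Since $\|(P(t)-1)z_0\|_{-1}\le t^{1/2}\zeta_n$, Duhamel's formula gives

$$\|z-z_0\|_{-1}\le C(h^{1/2}\zeta_n+h^N).$$

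As $h^{1/2}\le\lambda^{-1}$, Eq. (6.7) becomes

$$\tfrac12\tfrac d{dt}\|z\|^2\le-\kappa_1\|z\|_1^2+C\|z\|_1(\lambda^{-1}\zeta_n+h^N)\le-\kappa_2\|z\|^2+C(\lambda^{-2}\zeta_n^2+h^{2N}),$$

with $\kappa_2>0$. Integrate over the step, and use (6.9) and Young's inequality. Because $\lambda\to\infty$ as $h\to0$, we obtain for small $h$

$$\zeta_{n+1}^2\le(1-\kappa_3h)\zeta_n^2+Ch^{2N+1},\qquad\kappa_3>0.$$

Hence $\zeta_n\le Ch^N$ for all $n$, which also maintains the inductive assumption.

For large $n$ we therefore have $\|\phi_n-\psi_*\|\le Ch^N$, after a choice of phase. The last factor applied in $S$ is $P(a)$, so $\|\phi_n\|_{2N}\le Ch^{-N}$. Interpolation gives

$$\|\phi_n-\psi_*\|_1\le C(h^N)^{1-1/(2N)}(h^{-N})^{1/(2N)}=Ch^{N-1}.$$

The first variation of $E$ on the unit sphere vanishes at $\psi_*$, so the energy error is $O(h^{2N-2})$. Finally, $\mu=E+\frac g2\int|\psi|^4$, and the quartic term is Lipschitz in $L^2$ on sets bounded in $L^6$. This proves (6.4). ∎

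## VII. Concluding summary

We have raised the order of forward factorization with real potentials from four to any prescribed value, without letting the number of factors grow. In a rotating anisotropic trap, a step needs four exact density matrices and three positive multipliers. Without rotation it needs three density matrices and two multipliers, and a single multiplier cannot exceed second order. The linear error bound holds in operator norm. The GP algorithm converges at the prescribed order, and the bound extends to the computed ground state and chemical potential when the minimizer is nondegenerate.

The price is spatial resolution. The gratings contain wave numbers of order $h^{-1/2-\eta}$, with $\eta>0$ arbitrarily small, and a grid must resolve them. The constants grow rapidly with $N$ and with $1/\eta$, and we have not optimized them. In the GP case the outer factors do not merge, and $M$ must be recomputed at each step, at a cost that grows with $N$.

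Our theorems concern time discretization only. We have run no numerical tests and do not claim that these algorithms are faster than existing ones at a given accuracy. Unbounded anharmonic potentials and over-critical rotation are not covered. Whether two real multipliers also suffice when $\Omega\ne0$ remains open.
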